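\documentclass[11pt]{amsart}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Yee's Scheme with Metallic Interfaces]
{Convergence and Spurious Resonances of Yee's Scheme for
Maxwell's Equations with Metallic Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS subject classification: 65N12, 65N25, 78M20}

\begin{document}

\begin{abstract}
\noindent
Yee's scheme is studied for a smooth three-dimensional particle of
negative relative permittivity $-\kappa$. It is shown that the scheme is
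unstable whenever $5-2\sqrt6\le\kappa\le5+2\sqrt6$. For every other
nonresonant $\kappa>0$ it is stable and convergent, under a generic
transversality condition on the grids. For $\kappa\notin[1/16,16]$ no such
condition is needed. As a consequence, the spectral pollution of the
scheme for a Drude metal is determined exactly.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the negative permittivities for which Yee's finite
difference scheme \cite{yee} is stable in the presence of a curved
interface. The scheme is one of the standard tools for computing the
optical response of metallic particles. In its basic form each edge of a
cubic grid receives the permittivity of its midpoint, so that the surface
of the particle becomes a staircase. For positive coefficients its
convergence is classical, see for example \cite{ms}. For metals, spurious
fields on the staircase are a familiar difficulty, and convergence has been
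examined in large numerical studies \cite{lesina}, \cite{rass}. Grid
artifacts at a flat interface with a negative material are described in
\cite{fsb}, and resonances of lattice clusters in \cite{clerc}. We know of
no earlier theorem that says when the scheme converges for a curved metallic
particle, or where its spurious resonances lie.

Let the permittivity be $-\kappa$ in the particle and $1$ outside. For a
smooth interface, the continuous problem has only one critical value,
$\kappa=1$, see \cite{bcc1}, \cite{bcc2}. Standard finite elements are known
to converge if the contrast exceeds a mesh dependent constant \cite{bcz},
\cite{cc}, or if the mesh is fitted to the interface and has suitable
symmetries \cite{bcarc}, \cite{ciarlet}. Modified methods which avoid the
symmetry requirement are given in \cite{clr}, \cite{ccr}, \cite{hho}. None
of these results gives the threshold for a staircase. For a different
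method, the discrete dipole approximation, instability in a range where the
continuous problem is well posed was found in \cite{cdn}.

We show that the critical value $\kappa=1$ is replaced in Yee's scheme by
the interval
\[
5-2\sqrt6\le\kappa\le5+2\sqrt6,
\]
or roughly $0.101\le\kappa\le9.899$, whatever the shape of the particle.
Inside this interval the scheme is unstable. Outside it, the electric field
and its curl converge strongly in $L^2$, provided that the continuous problem
is not resonant. For a Drude metal with plasma frequency $\omega_p$, the
computed eigenfrequencies converge to the true ones together with the whole
band from $0.302\ldots\omega_p$ to $0.953\ldots\omega_p$, and to nothing
else. The precise statements are Theorems \ref{main} and \ref{drude}.

The sharp convergence statement assumes that the interface is $C^2$ and is
not almost tangent to a diagonal plane of the grid. For almost every
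position of the particle, this holds along a set of grid sizes of density
one. Without it we prove convergence for $\kappa\notin[1/16,16]$, and an
example shows that instability can then occur at $\kappa=6+\sqrt{33}$. We
treat a lossless metal in a cubic cavity, and since the sources are only in
$L^2$ we do not give a rate.

The proof begins with the electrostatic problem. We formulate two abstract
conditions on the way a staircase looks in boxes of bounded size. One
implies stability, the other instability. Long waves are controlled by the
continuous problem, and short waves can be localized to such boxes. The
stability condition is then verified by reflecting lattice functions across
a digital plane. On gradients the basic reflection acts as a shear, whose
norm is at most $\sqrt2+\sqrt3$. The square of this number is $5+2\sqrt6$,
and it is attained by a surface wave on a flat terrace.

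Some of our tools are shared with the finite element theory. Building test
functions from an extension operator is the $T$-coercivity method of
\cite{bcz}, \cite{bcc1}, and the reduction of Maxwell's equations to a scalar
problem follows \cite{bcc2}, \cite{ciarlet}. Since the coefficient is
sampled, the discrete form is not a restriction of the continuous one, and
we pass to the limit by weak consistency, as in \cite{ls}.

\section{Maxwell's Equations in Weak Form}

Let $\Omega=(0,1)^3$, and let $D$ be a nonempty open set with
$\overline D\subset\Omega$ and with $C^1$ boundary $\Gamma$. Set
$\eps=-\kappa$ in $D$ and $\eps=1$ elsewhere. Unless stated otherwise,
$\kappa>0$. All functions are real valued. Given $\omega>0$ and
$f\in L^2(\Omega)^3$, we seek $E\in H_0(\curl,\Omega)$ such that
\begin{equation}\label{maxwell}
b(E,V)\equiv(\curl E,\curl V)-\omega^2(\eps E,V)=(f,V)
\end{equation}
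for all $V\in H_0(\curl,\Omega)$.

\begin{defi}
The problem \eqref{maxwell} is nonresonant if its only solution for $f=0$ is
$E=0$.
\end{defi}

The following estimate is known, compare \cite{bcc1}. We recall the proof
because it will be used again on the lattice.

\begin{lem}\label{continuous}
If $\kappa\ne1$, then for all $u\in H^1_0(\Omega)$,
\[
\|\nabla u\|_{L^2}\le C\bigl(\|\dv(\eps\nabla u)\|_{H^{-1}}+\|u\|_{L^2}\bigr).
\]
\end{lem}

\begin{proof}
Choose $K>1$ with $\kappa\notin[1/K,K]$. Suppose that $u$ is supported in a
small ball centered on $\Gamma$, and let $X$ and $Y$ be the $L^2$ norms of
$\nabla u$ inside and outside $D$. After a rotation, $\Gamma$ is locally a
graph $x_3=g(x')$ of small slope, and the reflection
$x\mapsto(x',2g(x')-x_3)$ multiplies Dirichlet integrals by at most $K$.

If $\kappa>K$, let $w$ equal $u$ in $D$ and its reflection outside, and put
$\psi=u-2w$. If $\kappa<1/K$, let $w$ equal $u$ outside $D$ and its
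reflection inside, and put $\psi=2w-u$. Then
\begin{equation}\label{tcoercive}
(\eps\nabla u,\nabla\psi)\ge
\begin{cases}
\kappa X^2+Y^2-2\sqrt K\,XY,&\kappa>K,\\
\kappa X^2+Y^2-2\kappa\sqrt K\,XY,&\kappa<1/K.
\end{cases}
\end{equation}
Both forms are positive definite, and
$\|\nabla\psi\|_{L^2}\le C\|\nabla u\|_{L^2}$. This proves the estimate for
such $u$. Away from $\Gamma$ take $\psi=\pm u$.

The general case follows by a partition of unity. The commutators with the
cutoffs are compact from $H^1_0$ to $H^{-1}$, so they are bounded by
$\delta\|\nabla u\|_{L^2}+C_\delta\|u\|_{L^2}$ for every $\delta>0$.
\end{proof}

\section{Abstract Stability Conditions on the Lattice}

In this section we work on $\zz^3$, and $\|\cdot\|$ is the $\ell^2$ norm. A
bond is identified with its midpoint $m=x+e_k/2$, and
$\nabla u(m)=u(x+e_k)-u(x)$. A {\bf coloring} is a partition $(A,B)$ of the
bonds. Given a coloring, put $\eps=-\kappa$ on $A$ and $\eps=1$ on $B$, and
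define
\[
Q_A(u)=\sum_{m\in A}|\nabla u(m)|^2,\qquad
a(u,v)=\sum_m\eps(m)\nabla u(m)\nabla v(m)=\langle Lu,v\rangle.
\]
The energy $Q_B$ is defined in the same way as $Q_A$.

Let $N$ run through an increasing sequence $\NN$ of positive integers, and
let $h=1/N$. The particle determines the colorings $(A_N,B_N)$ with
$A_N=\{m:hm\in D\}$. Let $X_N$ be the space of lattice functions which
vanish outside the open cube $N\Omega$. We regard $L$ and the lattice
Laplacian $\Delta$ as operators on $X_N$, and we set
\[
\|f\|_{-1}=\sup\{\langle f,v\rangle:v\in X_N,\ \|\nabla v\|=1\}.
\]
Constants $c,C>0$ never depend on $N$.

A coloring has the {\bf extension property} with constant $K$ if for every
$u\in\ell^2(\zz^3)$ there is a $w$, equal to $u$ at the endpoints of all bonds
of $A$, such that
\begin{equation}\label{extension}
Q_B(w)\le KQ_A(u),\qquad\|w\|\le2\|u\|,
\end{equation}
and if the same is true with $A$ and $B$ exchanged. The sequence $\NN$ has
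the {\bf local extension property} with constant $K$ if, for every $R$ and
all sufficiently large $N\in\NN$, the coloring $(A_N,B_N)$ agrees in each
cube of side $R$ with some coloring which has the extension property with
constant $K$.

We say that $\kappa$ carries a {\bf surface mode} along $\NN$ if there are a
coloring $(A,B)$ using both colors, a plane $\Pi$, and a solution of $Lv=0$
on $\zz^3$ for this coloring, with the following properties. First,
$|v(x)|\le Ce^{-c\dist(x,\Pi)}$. Second, the sum of $|\nabla v|^2$ over
$[-R,R]^3$ is at least $cR^2$ for large $R$. Third, for every $R$ and all
large $N\in\NN$, a lattice translate of $(A_N,B_N)$ agrees with $(A,B)$ in
$[-R,R]^3$.

Our first lemma deals with long waves and needs neither condition.

\begin{lem}\label{long}
Let $\kappa\ne1$ and $\rho(u)=(\|\nabla u\|\,\|\Delta u\|)^{1/2}$. For large
$N$ and all $u\in X_N$,
\begin{subequations}
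\begin{align}
\|Lu\|&\le C\rho(u),\label{long1}\\
\|\nabla u\|&\le C\bigl(\|Lu\|_{-1}+h\|u\|+\rho(u)\bigr).\label{long2}
\end{align}
\end{subequations}
\end{lem}

\begin{proof}
Extend $u$ by odd reflection to a $2N$-periodic function. Plancherel's
theorem shows that $h\|\nabla u\|$ and the norms of all second differences
of $u$ are at most $C\|\Delta u\|\le C\rho(u)$.

Let $G$ be the set of bonds within distance $10$ of $N\Gamma$. The surface
$\Gamma$ is covered by finitely many Lipschitz graphs over coordinate planes.
Thus $G$ is a union of boundedly many sets, each of which meets every line in
some coordinate direction boundedly often. On one period of such a line,
$\max f^2\le h\|f\|^2+2\|f\|\,\|\nabla f\|$. Applying this to the components
of $\nabla u$ and summing over the lines, we get
\[
\|\nabla u\|_{\ell^2(G)}\le C\rho(u).
\]
At nodes which touch no bond of $G$ we have $Lu=-\eps\Delta u$, and
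\eqref{long1} follows.

Let $U\in H^1_0(N\Omega)$ be the trilinear interpolant of $u$. For a bond $m$
in the direction $e_k$, let $\phi_m(x)$ equal $(1-|x_k-m_k|)_+$ if
$|x_j-m_j|<1/2$ for both $j\ne k$, and zero otherwise. Let $J$ be the vector
field with components $J_k=\sum_m\eps(m)\nabla u(m)\phi_m$, the sum being over
the bonds in the direction $e_k$.

Extend $V\in H^1_0(N\Omega)$ oddly, and let $v(x)$ be its mean over the unit
cube centered at the node $x$. Then $v$ defines an element of $X_N$, and
$\nabla v(m)=\int\phi_m\partial_kV$. It follows that
$\|\nabla v\|\le\|\nabla V\|_{L^2}$ and
$\int_{N\Omega}J\cdot\nabla V=a(u,v)$. Therefore $\dv J$ has norm at most
$\|Lu\|_{-1}$ in the dual of $H^1_0(N\Omega)$, normed by
$\|\nabla V\|_{L^2}$.

The numbers $J_k(x)$ and $\partial_kU(x)$ are convex combinations of the
values of $\eps\nabla u$ and $\nabla u$, respectively, on bonds in the
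direction $e_k$ within distance $2$ of $x$. So
$J(x)-\eps(hx)\nabla U(x)$ is bounded by nearby second differences of $u$ if
$\dist(x,N\Gamma)>5$, and by nearby values of $\nabla u$ on $G$ otherwise.
Its $L^2$ norm is thus at most $C\rho(u)$. Now \eqref{long2} follows from
Lemma \ref{continuous}, rescaled and applied to $U$.
\end{proof}

\begin{lem}\label{garding}
Suppose that $\NN$ has the local extension property with constant $K\ge1$,
and that $\kappa\notin[1/K,K]$. Then for large $N\in\NN$ and all $u\in X_N$,
\begin{equation}\label{estimate}
\|\nabla u\|\le C\bigl(\|Lu\|_{-1}+h\|u\|\bigr).
\end{equation}
\end{lem}

\begin{proof}
We first show that for each large $R$, all large $N\in\NN$ and all
$v\in X_N$,
\begin{equation}\label{short}
\|\nabla v\|\le C\bigl(\|Lv\|_{-1}+R^{-1/2}\|v\|\bigr),
\end{equation}
with $C$ independent of $R$. As in the IMS localization formula \cite{cfks},
take functions $\chi_j$ with $\sum\chi_j^2=1$ and Lipschitz constants $C/R$,
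supported in the middle halves of cubes of side $R$ which have bounded
overlap. Put $v_j=\chi_jv$. There are functions $\psi_j$ such that
\[
a(v_j,\psi_j)\ge c\|\nabla v_j\|^2,\qquad
\|\nabla\psi_j\|\le C\|\nabla v_j\|,\qquad\|\psi_j\|\le5\|v_j\|.
\]
If the $j$th cube has one color, take $\psi_j=\pm v_j$. Otherwise use
\eqref{extension} in place of the reflection in \eqref{tcoercive}. This is
allowed because $a(v_j,\psi_j)$ depends only on the colors in the cube.

Cubes with two colors are far from the boundary of $N\Omega$, so
$\psi=\sum\chi_j\psi_j$ belongs to $X_N$. On a bond from $x$ to $y$,
\[
\nabla v\,\nabla(\chi_j\psi_j)-\nabla v_j\nabla\psi_j
=\bigl(v(y)\psi_j(x)-v(x)\psi_j(y)\bigr)\nabla\chi_j.
\]
With $Z^2=\sum\|\nabla v_j\|^2$, this gives
$a(v,\psi)\ge cZ^2-CR^{-1}\|v\|^2$. The product rule shows that both
$\|\nabla\psi\|$ and $\|\nabla v\|$ are at most $C(Z+R^{-1}\|v\|)$. Since
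$a(v,\psi)\le\|Lv\|_{-1}\|\nabla\psi\|$, we obtain \eqref{short}.

Next we separate long and short waves. On $X_N$ let
$\Lambda=(-\Delta)^{1/2}$ and $T=\Lambda^{-1}L\Lambda^{-1}$. Then $T$ is
symmetric, $\|T\|\le\max(1,\kappa)$, and $\|Lu\|_{-1}=\|T\Lambda u\|$. Let
$P_\alpha$ be the spectral projection of $\Lambda$ for $[0,\alpha]$. On its
range $\rho(u)\le\alpha^{1/2}\|\nabla u\|$, so \eqref{long1} gives
\begin{equation}\label{offdiag}
\|(1-P_{\alpha'})TP_\alpha\|\le C\alpha^{1/2}/\alpha'.
\end{equation}
For a large integer $M$, define
\[
\alpha_1=M^{-2},\qquad\alpha_{k+1}=M^{-6}\alpha_k^2,\qquad
P=\frac1M\sum_{k=1}^MP_{\alpha_k}.
\]
Let $S_k=P_{\alpha_k}-P_{\alpha_{k+1}}$ for $0\le k\le M$, with the
conventions $P_{\alpha_0}=1$ and $P_{\alpha_{M+1}}=0$. These projections are
mutually orthogonal, and
\[
TP-PT=\sum_{j,k}\frac{k-j}M\,S_jTS_k.
\]
The terms with $|j-k|=1$ have a sum of norm at most $2\|T\|/M$. By
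\eqref{offdiag}, each term with $|j-k|\ge2$ has norm at most $CM^{-3}$. Hence
$\|TP-PT\|\le C/M$.

Write $u=Pu+v$. The commutator bound shows that $\|LPu\|_{-1}$ and
$\|Lv\|_{-1}$ are at most $\|Lu\|_{-1}+CM^{-1}\|\nabla u\|$. Moreover,
$\rho(Pu)\le M^{-1}\|\nabla u\|$ and $\|v\|\le\alpha_M^{-1}\|\nabla u\|$. We
apply \eqref{long2} to $Pu$ and \eqref{short} to $v$, and find
\[
\|\nabla u\|\le C\bigl(\|Lu\|_{-1}+h\|u\|\bigr)
+C\bigl(M^{-1}+R^{-1/2}\alpha_M^{-1}\bigr)\|\nabla u\|.
\]
Here $C$ is independent of $M$ and $R$. Choose first $M$ and then $R$ so that
the last term can be absorbed.
\end{proof}

\begin{lem}\label{quasimode}
If $\kappa$ carries a surface mode along $\NN$, then there are $u_N\in X_N$,
with supports of diameter $o(N)$, such that $\|\nabla u_N\|=1$ and
$\|Lu_N\|_{-1}\to0$.
\end{lem}

\begin{proof}
Let $\chi\in C_0^\infty((-1,1)^3)$ equal $1$ near the origin, and put
$u(x)=\chi(x/R)v(x)$. Then $\|\nabla u\|\ge cR$. The function $Lu$ is supported
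in $[-R,R]^3$ and is bounded by $CR^{-1}e^{-c\dist(x,\Pi)}$, so
$\|Lu\|_{\ell^{6/5}}\le CR^{2/3}$. Translate $u$ to a cube in which the
colorings agree. The Sobolev inequality $\|\psi\|_{\ell^6}\le C\|\nabla\psi\|$
then gives $\|Lu\|_{-1}\le CR^{-1/3}\|\nabla u\|$. Now normalize, and let $R$
tend to infinity slowly enough with $N$.
\end{proof}

\section{Numerical Method}

We now return to the grid $h\zz^3$, and $\|\cdot\|$ denotes the $L^2$ norm.
In this section $\kappa$ may be any nonzero real number. Let $Y_h$ be the
space of functions on edges which vanish unless the midpoint of the edge lies
in $\Omega$. For $V\in Y_h$, the value of $\curl_hV$ on a face is the signed sum
of $V$ over its four edges, divided by $h$.

We identify $V$ with a piecewise constant vector field: the value on an edge
in the direction $e_k$ is the $k$th component on the cube of side $h$ centered
at its midpoint. Functions on faces and nodes are treated in the same way. Let
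$\eps_h$ be the value of $\eps$ at the midpoint of each edge. Yee's scheme is
to find $E_h\in Y_h$ with
\begin{equation}\label{yee}
b_h(E_h,V)\equiv(\curl_hE_h,\curl_hV)-\omega^2(\eps_hE_h,V)=(f,V)
\end{equation}
for all $V\in Y_h$. Put $\|V\|_h^2=\|V\|^2+\|\curl_hV\|^2$ and
\[
\beta_h=\inf_{\|E\|_h=1}\ \sup_{\|V\|_h=1}b_h(E,V).
\]

\begin{defi}
The scheme is stable along $\NN$ if $\liminf\beta_h>0$. It is convergent along
$\NN$ if, for every $f\in L^2(\Omega)^3$, the problem \eqref{maxwell} and the
problems \eqref{yee} with large $N\in\NN$ are uniquely solvable, and
$E_h\to E$ and $\curl_hE_h\to\curl E$ in $L^2$.
\end{defi}

Stability may equally be measured in $L^2$. Let $s_h$ be the least modulus of
an eigenvalue of $b_h$ relative to the $L^2$ inner product. Then $1/s_h$ is
the norm in $L^2$ of the map $f\mapsto E_h$, and
\begin{equation}\label{equiv}
1/s_h\le1/\beta_h\le C(1+1/s_h).
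\end{equation}
The first inequality is seen by taking an eigenvector. For the second, let
$W$ represent $b_h(E,\cdot)$ in the inner product of $\|\cdot\|_h$. Then
$b_h(E-W,V)=((1+\omega^2\eps_h)W,V)$, so that $\|E-W\|\le C\|W\|/s_h$. It
remains to use $\|E\|_h^2\le\|W\|_h\|E\|_h+C\|E\|^2$.

For $p\in X_N$, the field $\nabla_hp=h^{-1}\nabla p$ lies in $Y_h$ and has zero
curl. For $\Phi\in C_0^\infty(\Omega)^3$, let $\Phi_h$ consist of its tangential
components at the midpoints of the edges.

\begin{lem}\label{compact}
Suppose that $\|V_h\|_h$ is bounded.

{\rm(a)} Along a subsequence, $V_h\rightharpoonup V$ in $L^2$ with
$V\in H_0(\curl,\Omega)$, and $b_h(V_h,\Phi_h)\to b(V,\Phi)$ for every
$\Phi\in C_0^\infty(\Omega)^3$.

{\rm(b)} Write $V_h=\nabla_hp_h+F_h$, with $p_h\in X_N$ and $F_h$ orthogonal to
$\nabla_hX_N$. Then the sequences $p_h$ and $F_h$ are precompact in $L^2$.
\end{lem}

\begin{proof}
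Take weak limits of $V_h$ and $\curl_hV_h$ in $L^2(\rr^3)^3$. Summation by
parts shows that the second limit is the curl of the first. Both vanish
outside $\Omega$, so $V\in H_0(\curl,\Omega)$. Since $\curl_h\Phi_h\to\curl\Phi$
and $\eps_h\Phi_h\to\eps\Phi$ in $L^2$, we get (a).

Reflect $F_h$ in the faces of $\Omega$, with odd tangential components and even
normal component. The resulting periodic field has zero discrete divergence at
every node. By Plancherel's theorem, the norms of all its first difference
quotients are at most $C\|\curl_hF_h\|=C\|\curl_hV_h\|$. Also
$\|\nabla_hp_h\|\le\|V_h\|$. Thus a translation by $z$ changes $F_h$ and $p_h$ by
at most $C(|z|^2+h|z|)^{1/2}$ in $L^2$, and (b) follows from the
Kolmogorov--Riesz theorem.
\end{proof}

\begin{lem}\label{stable}
If \eqref{estimate} holds for large $N\in\NN$ and \eqref{maxwell} is
nonresonant, then the scheme is stable along $\NN$. Whenever the scheme is
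stable along $\NN$, it is convergent along $\NN$.
\end{lem}

\begin{proof}
If stability fails, then along a subsequence there are $V_h$ with
$\|V_h\|_h=1$ such that $b_h(V_h,\cdot)$ tends to zero in the dual norm. By
Lemma \ref{compact}(a) and nonresonance, $V_h\rightharpoonup0$. Part (b) then
gives $\|F_h\|^2=(V_h,F_h)\to0$. So $\nabla_hp_h\rightharpoonup0$, and
$p_h\to0$ in $L^2$ by (b) again. For $q\in X_N$,
\[
\omega^2(\eps_h\nabla_hp_h,\nabla_hq)
=-b_h(V_h,\nabla_hq)-\omega^2(\eps_hF_h,\nabla_hq)=o(1)\|\nabla_hq\|.
\]
Therefore \eqref{estimate}, multiplied by $h^{1/2}$, shows that
$\|\nabla_hp_h\|\to0$. Hence $\|V_h\|\to0$, and
$\|V_h\|_h^2\le b_h(V_h,V_h)+C\|V_h\|^2\to0$, a contradiction.

Now assume stability. The solutions $E_h$ exist and are bounded in
$\|\cdot\|_h$, and a weak limit $E$ solves \eqref{maxwell}. Since $b$ is
symmetric, solvability for all $f$ implies uniqueness. For
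$\Phi\in C_0^\infty(\Omega)^3$ there are $V_h$ with $\|V_h\|_h=1$ and
\[
\beta_h\|E_h-\Phi_h\|_h\le(f,V_h)-b_h(\Phi_h,V_h).
\]
By Lemma \ref{compact}(a), every limit point of the right-hand side has the
form $b(E-\Phi,V)$ with $\|V\|_{H(\curl)}\le1$. Strong convergence follows on
letting $\Phi$ tend to $E$ in $H_0(\curl,\Omega)$.
\end{proof}

\begin{lem}\label{unstable}
If $\kappa$ carries a surface mode along $\NN$, then $\beta_h\to0$ along $\NN$.
\end{lem}

\begin{proof}
Take $u_N$ from Lemma \ref{quasimode}, and let $W_h=h^{-1/2}\nabla_hu_N$. Then
$\|W_h\|_h=1$. Since the supports shrink, $\eps_hW_h\rightharpoonup0$. If
$\|V_h\|_h=1$, the decomposition of Lemma \ref{compact}(b) gives
\[
|b_h(W_h,V_h)|\le\omega^2\|Lu_N\|_{-1}+\omega^2|(\eps_hW_h,F_h)|\to0.\qedhere
\]
\end{proof}

\section{Convergence and Spurious Resonances}

Call $\nu$ a {\bf diagonal} if it is one of the twenty vectors obtained from
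$(0,1,1)$ and $(1,1,1)$ by permutations and changes of sign. Let $n(x)$ be the
unit normal to $\Gamma$.

\begin{defi}
The sequence $\NN$ is transversal if, for each diagonal $\nu$,
\begin{equation}\label{transversal}
N\inf\{|n(x)\times\nu|:x\in\Gamma,\ 2N\nu\cdot x\in\zz\}\to\infty
\quad\mbox{along }\NN.
\end{equation}
\end{defi}

Lemma \ref{generic} below shows that this condition is generic. We put
$K_*=5+2\sqrt6$, so that $1/K_*=5-2\sqrt6$.

\begin{thm}\label{main}
Let $\Gamma$ be $C^1$, and let $\omega,\kappa>0$.

{\rm(a)} If $\kappa\in[1/K_*,K_*]$, then $\beta_h\to0$ as $N\to\infty$. Along
any sequence of grids on which \eqref{yee} is uniquely solvable, there is an
$f\in L^2(\Omega)^3$ for which $\|E_h\|_{L^2}$ is unbounded.

{\rm(b)} If $\kappa\notin[1/K_*,K_*]$, if \eqref{maxwell} is nonresonant, and
if $\Gamma$ is $C^2$, then the scheme is stable and convergent along every
transversal sequence.

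{\rm(c)} If $\kappa\notin[1/16,16]$ and \eqref{maxwell} is nonresonant, then the
scheme is stable and convergent along the full sequence of grids.
\end{thm}

\begin{proof}
Lemma \ref{local} below gives the local extension property, with constant
$K_*$ in case (b) and $16$ in case (c). These cases then follow from Lemmas
\ref{garding} and \ref{stable}.

For $\kappa\ne1$, the first claim of (a) follows from Lemma \ref{modes} below
and Lemma \ref{unstable}. It extends to $\kappa=1$ because $\beta_h$ is Lipschitz
in $\kappa$ with constant $\omega^2$. The second claim follows from \eqref{equiv}
and the uniform boundedness principle.
\end{proof}

In a Drude metal, $\eps=1-\omega_p^2/\omega^2$ with $\omega_p>0$. The squared
eigenfrequencies are then the eigenvalues of the self-adjoint operator $H$
defined by the form $\|\curl E\|^2+\omega_p^2\|E\|^2_{L^2(D)}$ on
$H_0(\curl,\Omega)$. Let $H_h$ be the corresponding operator on $Y_h$, with the
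characteristic function of $D$ sampled at the midpoints of the edges.

\begin{thm}\label{drude}
Let $\Gamma$ be $C^2$, let $\NN$ be transversal, and set
\[
\Sigma=\spec H\ \cup\
\Bigl[\Bigl(\frac12-\frac1{\sqrt6}\Bigr)\omega_p^2,\
\Bigl(\frac12+\frac1{\sqrt6}\Bigr)\omega_p^2\Bigr].
\]
Along $\NN$, the distance from $\lambda\in\rr$ to $\spec H_h$ tends to zero if
$\lambda\in\Sigma$, and has positive lower limit otherwise.
\end{thm}

\begin{proof}
The operators are nonnegative. Gradients of functions supported outside
$\overline D$, or inside $D$, show that $0$ and $\omega_p^2$ are eigenvalues of
$H$, and of $H_h$ for small $h$. For any other $\lambda>0$, put
$\omega^2=\lambda$ and $\kappa=\omega_p^2/\lambda-1$. Then
$\dist(\lambda,\spec H_h)=s_h$, and we may use \eqref{equiv}.

The interval in $\Sigma$ corresponds to $\kappa\in[1/K_*,K_*]$, where Theorem
\ref{main}(a) applies. If $\lambda\in\spec H$, then $H-\lambda$ is not
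bijective, so by Lemma \ref{stable} the scheme is stable along no subsequence.
If $\lambda\notin\Sigma$ and $\kappa>0$, use Theorem \ref{main}(b). If
$\lambda\notin\Sigma$ and $\kappa<0$, then $a$ is coercive, so \eqref{estimate}
holds and Lemma \ref{stable} applies.
\end{proof}

\begin{remark}
With leapfrog time stepping, the frequencies satisfy
$4\sin^2(\omega\Delta t/2)/\Delta t^2\in\spec H_h$. As $\Delta t\to0$, the time
domain method therefore has the same band of spurious frequencies.
\end{remark}

\subsection{Extension across a plane}

We return to lattice units and $\ell^2$ norms. A coloring is {\bf planar} with
normal $n\ne0$ if, for some number $c_0$, the set $A$ contains all bonds with
$n\cdot m<c_0$, and $B$ contains all bonds with $n\cdot m>c_0$. Bonds with
$n\cdot m=c_0$ may be colored arbitrarily.

This class is invariant under the symmetries of the lattice and under the
exchange of colors. So we may assume that
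\[
n=(t_1,t_2,1),\qquad0\le t_1\le t_2\le1,
\]
and we need only extend from $A$ to $B$. In each construction below, the bound
$\|w\|\le2\|u\|$ can be read off from the definition of $w$.

\begin{lem}\label{shear}
If $t_2<1$, the extension property holds with constant $K_*$.
\end{lem}

\begin{proof}
In each column $\{x'\}\times\zz$, the vertical bonds of $A$ are exactly those
below some node $(x',g(x'))$. Between adjacent columns $x'$ and $y'$, the bonds
of $A$ are exactly those below some height $\gamma\in\zz+1/2$. Since
$n\cdot(e_3\pm e_k)>0$ for $k=1,2$, comparison with the two vertical bonds at
$(x',g(x'))$ shows that the horizontal bond at height $g(x')-1$ is in $A$, and
the one at height $g(x')+1$ is in $B$. Hence $g(x')=\gamma\pm1/2$. The same
holds for $g(y')$, possibly with the other sign.

Define
\[
w(x',z)=u\bigl(x',\min(z,2g(x')-z)\bigr).
\]
Then $w=u$ at the endpoints of the bonds of $A$. Let $X^2$ and $Y^2$ be the
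horizontal and vertical parts of $Q_A(u)$. The vertical part of $Q_B(w)$ is
$Y^2$.

For an integer $z>\gamma$ put $\tau=2\gamma-z$. Then $w(x',z)=u(x',\tau\pm1)$,
where the sign is that of $g(x')-\gamma$. So the difference of $w$ on the
horizontal bond at height $z$ is the difference of $u$ on the horizontal bond
at height $\tau<\gamma$, plus one signed vertical difference of $u$ from each of
the two columns. All three bonds are in $A$. Each horizontal bond of $A$ is used
once. Each vertical bond of $A$ is used four times, once for each adjacent
column. The vertical corrections therefore have squared norm at most $8Y^2$, and
\[
Q_B(w)\le(X+\sqrt8\,Y)^2+Y^2.
\]
This quadratic form has trace $10$ and determinant $1$, so its largest
eigenvalue is $K_*$.
\end{proof}

If $t_2=1$, the bonds on the plane can destroy the relation between $g$ and
$\gamma$. In this case we reflect in the direction $(0,1,1)$. Note that
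$9.8<K_*$.

\begin{lem}\label{diagonal}
If $t_1<t_2=1$, the extension property holds with constant $K=9.8$ when
$t_1>0$, and with constant $K=16$ when $t_1=0$.
\end{lem}

\begin{proof}
Use the coordinates $i=x_1$, $s=x_2+x_3$ and $y=x_2-x_3$, where $y\equiv s$
mod $2$. The nodes with a given $i$ form a \emph{sheet}, and those with given
$i$ and $s$ form a \emph{row}. The bonds between two consecutive sheets form a
\emph{slab}. Write $u_i(s)$ for the restriction of $u$ to a row. For a function
$f$ of $y$, let
\[
\mu f(y)=\tfrac12\bigl(f(y+1)+f(y-1)\bigr),\qquad
\delta f(y)=\tfrac12\bigl(f(y+1)-f(y-1)\bigr).
\]
These operators commute, and $\|\mu f\|^2+\|\delta f\|^2=\|f\|^2$. If two
adjacent rows of a sheet carry the values $f$ and $f'$, in either order, then
the energy of the bonds between them is
\begin{equation}\label{rows}
2\|f'-\mu f\|^2+2\|\delta f\|^2.
\end{equation}
We shall repeatedly use the inequality
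\begin{equation}\label{cs}
\Bigl\|\sum f_k\Bigr\|^2\le\sum c_k\|f_k\|^2,
\quad\mbox{for positive weights with}\quad\sum1/c_k\le1.
\end{equation}

\emph{The extension.} Let $\lambda_i=c_0-t_1i$. Call sheet $i$ \emph{tied} if
$\lambda_i\in\zz+1/2$. Two consecutive sheets can both be tied only if $t_1=0$,
and then all sheets are tied.

In an untied sheet, let $k_i$ be the integer nearest to $\lambda_i$. Bonds of
the sheet below row $k_i$ are in $A$, and those above it are in $B$. Put
\[
w_i(s)=u_i\bigl(\min(s,2k_i-s)\bigr).
\]
Let $P_i$ be the energy of $u$ in the sheet below row $k_i$. It equals the
energy of $w$ above that row.

When discussing a tied sheet, we number the rows so that $\lambda_i=1/2$. The
bonds between rows $0$ and $1$ will be called \emph{ties}. Their colors are
arbitrary. Put
\[
w_i(s)=u_i(s)\ \ (s\le0),\qquad w_i(1)=\mu u_i(0)+\eta_i,\qquad
w_i(s)=\mu u_i(1-s)\ \ (s\ge2).
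\]
Here $\eta_i=u_i(1)-\mu u_i(0)$ at nodes which have a tie in $A$, and $\eta_i=0$
at the other nodes. Let $\zeta_i=\delta u_i(0)$, and let $P_i$ be the energy of
$u$ in the sheet below row $0$. The differences of $w$ on the two ties at a node
of row $1$ are $\eta_i\pm\zeta_i$.

An endpoint of a bond of $A$ satisfies $s\le\lambda_i+1/2$, with equality only
if the bond is a tie. Thus $w=u$ at all such endpoints.

\emph{Energy in a tied sheet.} Let $p=u_i(0)-\mu u_i(-1)$ and
$r=\delta u_i(-1)$, so that $\zeta_i=\delta p+\mu r$. By \eqref{rows},
\[
P_i=2\|p\|^2+2\|r\|^2+P',\qquad P'\ge2\|r\|^2,
\]
where $P'$ is the energy below row $-1$. The energy $W_i$ of $w$ in the sheet
above row $1$ is at most $2\|\eta_i+\mu p\|^2+2\|\mu r\|^2+P'$. Set
\[
\theta_0=\frac{2K}{K-1},\qquad\sigma_0=\frac{4K(K-1)}{3K-2}.
\]
By \eqref{cs}, $2\|\eta_i+\mu p\|^2\le\theta_0\|\eta_i\|^2+2K\|\mu p\|^2$.
Using \eqref{cs} once more, we get
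\begin{align}
W_i-KP_i&\le\theta_0\|\eta_i\|^2-2K\|\delta p\|^2-4(K-1)\|\mu r\|^2\nonumber\\
&\le\theta_0\|\eta_i\|^2-\sigma_0\|\zeta_i\|^2.\label{sheet}
\end{align}

\emph{Energy in a slab.} Consider the slab between consecutive sheets $i$ and
$j$, and let $\gamma=\lceil(\lambda_i+\lambda_j)/2\rceil-1/2$. All its bonds
with $s<\gamma$ are in $A$. For $l\in\{i,j\}$ we have $|\gamma-\lambda_l|<1$. So
$\gamma=\lambda_l$ if sheet $l$ is tied, and $k_l=\gamma\pm1/2$ if it is not.
For integers $\tau<\gamma$, define
\[
d(\tau)=u_j(\tau)-u_i(\tau),\qquad z_l(\tau)=w_l(2\gamma-\tau)-\mu u_l(\tau).
\]
The slab contributes at least $X=\sum_{\tau<\gamma}\|d(\tau)\|^2$ to $Q_A(u)$,
and at most
\[
W=\sum_{\tau<\gamma}\|\mu d(\tau)+z_j(\tau)-z_i(\tau)\|^2
\]
to $Q_B(w)$. In a tied sheet, $z_l(0)=\eta_l$ and $z_l(\tau)=0$ for $\tau<0$. In
an untied sheet, $z_l(\tau)=u_l(\tau\pm1)-\mu u_l(\tau)$, with the sign of
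$k_l-\gamma$. In the latter case \eqref{rows} gives
\begin{equation}\label{half}
\sum_{\tau<\gamma}\bigl(\|z_l(\tau)\|^2+\|\delta u_l(\tau)\|^2\bigr)
=\tfrac12P_l.
\end{equation}

If neither sheet is tied, \eqref{cs} with weights $K$, $K-1$, $K-1$ yields
\begin{subequations}
\begin{equation}\label{slab1}
W\le KX+\tfrac12(K-1)(P_i+P_j).
\end{equation}
If sheet $i$ is tied and sheet $j$ is not, then $K=9.8$, and we use the weights
$K$, $K-1$, $1.3$. In view of \eqref{half},
\begin{align}
W&\le KX+\tfrac12(K-1)P_j+1.3\|\eta_i\|^2
-9.8\|\delta d(0)\|^2-8.8\|\delta u_j(0)\|^2\nonumber\\
&\le KX+\tfrac12(K-1)P_j+1.3\|\eta_i\|^2-4.6\|\zeta_i\|^2.\label{slab2}
\end{align}
The last step is \eqref{cs} for $\zeta_i=\delta u_j(0)-\delta d(0)$. If both
sheets are tied, the weights $K$, $\theta_0$, $\theta_0$ give
\begin{equation}\label{slab3}
W\le KX+\theta_0\bigl(\|\eta_i\|^2+\|\eta_j\|^2\bigr).
\end{equation}
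\end{subequations}

\emph{Summation.} Each sheet borders two slabs, so the total coefficient of
$P_i$ for an untied sheet is $1+(K-1)=K$. Adding \eqref{sheet} and
\eqref{slab1}--\eqref{slab3}, we find that $KQ_A(u)-Q_B(w)$ is at least the sum,
over the nodes in row $1$ of all tied sheets, of
\begin{equation}\label{node}
K\sum_{\rm ties\ in\ \it A}(\eta\pm\zeta)^2
-\sum_{\rm ties\ in\ \it B}(\eta\pm\zeta)^2-\theta\eta^2+\sigma\zeta^2.
\end{equation}
For $K=9.8$ we may take $\theta=4.9>\theta_0+2.6$ and
$\sigma=21.5<\sigma_0+9.2$. For $K=16$ we may take $\theta=6.4=3\theta_0$ and
$\sigma=20<\sigma_0$.

If both ties at a node are in $B$, then $\eta=0$ and \eqref{node} is
nonnegative. If both are in $A$, it is nonnegative because $\theta<2K$. In the
remaining case it equals
\[
(K-1-\theta)\eta^2\pm2(K+1)\eta\zeta+(K-1+\sigma)\zeta^2.
\]
This form is positive definite, since $3.9\cdot30.3>10.8^2$ and
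$8.6\cdot35>17^2$.
\end{proof}

\begin{lem}\label{body}
If $n=(1,1,1)$, the extension property holds with constant $11$.
\end{lem}

\begin{proof}
Divide the nodes into layers according to $s=x_1+x_2+x_3$. After a translation,
the bonds below layer $0$ are in $A$ and those above layer $1$ are in $B$. Put
$w=u$ for $s\le0$ and at the nodes of layer $1$ which touch $A$. At every other
node of layer $1$, let $w$ be the mean of $u$ over its three lower neighbors.

At a node of layer $1$, let $g_1,g_2,g_3$ be the deviations of those three
values from their mean, and let $G=\sum g_k^2$. The differences of $w$ on the
three lower bonds have the form $d_k=\eta-g_k$, so $\sum d_k^2=3\eta^2+G$. If
none of the bonds is in $A$, then $\eta=0$. If the first one is, then
$g_1^2\le2G/3$ gives $3\eta^2\le6d_1^2+4G$. In every case,
\[
\sum_Bd_k^2\le5\Bigl(\sum_Ad_k^2+G\Bigr).
\]
The sum of $G$ over layer $1$ is one third of the sum of $(u(x)-u(x'))^2$ over
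unordered pairs in layer $0$ at distance $\sqrt2$. Each such pair has exactly
one common lower neighbor, as well as one common upper neighbor. Since the mean
minimizes the sum of squared deviations, the sum of $G$ is at most the energy
between layers $-1$ and $0$. Thus the bonds of $B$ below layer $1$ carry energy
at most $5Q_A(u)$, and all bonds below layer $1$ carry at most $6Q_A(u)$.

It remains to continue $w$ with the same energy above layer $1$ as below it.
Let $\widehat w_s(\xi)$ be the Fourier transform of layer $s$ in the variables
$(x_1,x_2)$. Put $\phi=1+e^{i\xi_1}+e^{i\xi_2}$ and
$v_s=(\phi/|\phi|)^s\widehat w_s$. The energy between layers $s$ and $s+1$ is the
mean over $\xi$ of
\[
3|v_s|^2+3|v_{s+1}|^2-2|\phi|\,\mathrm{Re}\,(v_{s+1}\overline{v_s}).
\]
This is symmetric in $v_s$ and $v_{s+1}$. So the choice $v_{1+s}=v_{1-s}$, for
$s\ge1$, defines a real function $w$ with the required energy.
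\end{proof}

\subsection{Local shape of the interface}

\begin{lem}\label{local}
The full sequence of grids has the local extension property with constant
$16$. If $\Gamma$ is $C^2$, every transversal sequence has it with constant
$K_*$.
\end{lem}

\begin{proof}
By Lemmas \ref{shear}--\ref{body}, it is enough to prove the following. For
fixed $R$ and large $N$, the coloring in each cube $x_N+[-R,R]^3$, with
$x_N\in\zz^3$, extends to a planar coloring. In the transversal case, the normal
can be chosen not parallel to a diagonal.

Suppose that this fails for a sequence of cubes. They must contain both colors.
After passing to a subsequence, $hx_N\to x_0\in\Gamma$, and the colorings,
translated to $[-R,R]^3$, are all the same. Near $x_0$ write $D=\{\phi<0\}$,
where $\phi$ is as smooth as $\Gamma$ and $n=\nabla\phi(x_0)\ne0$. Along a further
subsequence,
\[
\phi_N(m)\equiv N\phi\bigl(h(x_N+m)\bigr)\to n\cdot m-c_0
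\]
uniformly on the cube. Hence the coloring extends to a planar one with normal
$n$. This is a contradiction, unless we are in the transversal case and $n$ is
parallel to a diagonal. We then scale $\phi$ so that $n=\nu$ is a diagonal.

Let $\Pi=\{\nu\cdot m=c_0\}$. If at most one color occurs on $\Pi$ within the
cube, we can move $\Pi$ slightly so that it contains no midpoint of the cube,
and then tilt it. This is again a contradiction.

Otherwise $2c_0\in\zz$, and $\phi_N$ has a zero $z_N$ on $\Pi$ within the cube.
Let $\tau_N$ be the component of $\nabla\phi_N(z_N)$ parallel to $\Pi$. Condition
\eqref{transversal} gives $N|\tau_N|\to\infty$, whereas the second derivatives of
$\phi_N$ are $O(1/N)$. So, along a subsequence, $\phi_N/|\tau_N|$ converges on
the part of $\Pi$ in the cube to a function $\tau\cdot m-c_1$, with $|\tau|=1$
and $\tau\perp\nu$. For small $\theta>0$, the function
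\[
(\nu\cdot m-c_0)+\theta(\tau\cdot m-c_1)
\]
is nonpositive on the bonds of $A$ in the cube, and nonnegative on those of $B$.
Its gradient $\nu+\theta\tau$ is not parallel to a diagonal, which is the final
contradiction.
\end{proof}

\begin{lem}\label{generic}
Let $\Gamma$ be $C^2$. For almost every position and orientation of $D$ in
$\Omega$, there is a transversal sequence of density one in the positive
integers.
\end{lem}

\begin{proof}
Sard's theorem applies to the $C^1$ Gauss map of $\Gamma$. For almost every
orientation, it shows that the twenty functions $\nu\cdot x$ on $\Gamma$ have
only nondegenerate critical points. For almost every position, their finitely
many critical values $c_k$ are irrational. Nondegeneracy gives
\[
|n(x)\times\nu|^2\ge c\min_k|\nu\cdot x-c_k|\quad\mbox{on }\Gamma.
\]
By equidistribution, the integers $N$ with $\dist(2Nc_k,\zz)\ge N^{-1/2}$ for all
$k$ have density one. For these $N$, the expression in \eqref{transversal} is at
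least $cN^{1/4}$.
\end{proof}

For a ball with center $z$ and radius $r$, the proof requires only that the
numbers $\nu\cdot z+r|\nu|$ be irrational. This holds whenever $z$ and $r$ are
rational.

\subsection{Surface modes}

\begin{lem}\label{modes}
Every $\kappa\in[1/K_*,K_*]$ other than $1$ carries a surface mode along the full
sequence of grids.
\end{lem}

\begin{proof}
Consider the two flat colorings with $A^\pm=\{m_3<\pm1/4\}$. They differ only in
the color of the horizontal bonds at height $0$. For $0<\xi\le\pi$, let
\[
v(x)=r^{|x_3|}\cos(\xi x_1)\cos(\xi x_2),\qquad
r+r^{-1}-2=8\sin^2(\xi/2),\quad0<r<1.
\]
As $\xi$ varies, $r$ takes all values in $[1/K_*,1)$. For either coloring,
$Lv=0$ where $x_3\ne0$. Where $x_3=0$,
\[
Lv=(1-r)(1-\kappa/r)\,v\quad\mbox{for }A^+,\qquad
Lv=(1-r)(1/r-\kappa)\,v\quad\mbox{for }A^-.
\]
Thus $Lv=0$ for $\kappa=r$ and for $\kappa=1/r$, respectively. The required decay
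and the lower bound for the energy are clear.

It remains to find both colorings on the particle. Let $z_0$ be the maximum of
$x_3$ on $\Gamma$. A component of $\Gamma$ on which it is attained is not contained
in a plane, so $x_3$ takes all values slightly below $z_0$ there. For either sign
and all small $h$, we can therefore choose a point $x^h\in\Gamma$ whose height
lies in $[z_0-h,z_0]\cap h(\zz\pm1/4)$. At every limit point of the $x^h$, the
outer normal is $e_3$. Within distance $10Rh$ of $x^h$, the surface is thus a graph
of slope $o(1)$ with $D$ below it. Since the midpoints of the edges have heights in
$(h/2)\zz$, the coloring there is a translate of $A^\pm$ for all large $N$.
\end{proof}

\begin{remark}
Without transversality there can be surface modes beyond $K_*$. In the
coordinates of Lemma \ref{diagonal}, let $t_1=0$ and $c_0=1/2$. Join the node
$(i,1,2j+1)$ by a bond of $A$ to $(i,0,2j)$ if $i$ is even, and to $(i,0,2j+2)$
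if $i$ is odd. Put the other ties in $B$. Let
\[
v(i,0,2j)=(-1)^jp,\qquad v(i,1,2j+1)=(-1)^{i+j}q,
\]
and let $v=0$ on all other rows. The equation $Lv=0$ reduces to
\[
(1-3\kappa)p+(1+\kappa)q=0,\qquad(1+\kappa)p+(7-\kappa)q=0,
\]
which has a nonzero solution for $\kappa=6+\sqrt{33}>K_*$.

To realize this coloring, take a smooth particle with a flat face in the plane
$x_2+x_3=1/2$, lying on the side $x_2+x_3<1/2$. Choose disjoint discs in the face,
and odd integers $N_k$ so large that the $k$th disc has radius at least $10k/N_k$.
On the $k$th disc, displace the face by a compactly supported smooth function of
$C^k$ norm at most $10^{-k}/N_k$, with the required signs at the midpoints of the
ties near its center. The resulting surface is $C^\infty$. By Lemma \ref{unstable},
$\beta_h\to0$ along the sequence $N_k$, for $\kappa=6+\sqrt{33}$ and every $\omega$.

We do not know the best constant in Theorem \ref{main}(c), nor whether
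transversality can be dropped from Theorem \ref{main}(b) for convex particles.
\end{remark}

\end{document}
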